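\documentclass[amsmath,amssymb,pre]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title{Heat, Work and the One-Way Energy Current in Long Boundary-Driven XXZ Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known expressions for heat and work in the boundary-driven $XXZ$ chain contain steady-state correlations which, for graded chains, have been found in closed form only for a few spins. We evaluate these currents for arbitrary length. First, for any anisotropy profile with a small sum of absolute values, we obtain them explicitly, with error bounds independent of the length. It follows that the one-way street for the energy current survives in arbitrarily long graded chains, and that to leading order it is fixed by the two end bonds. Then we allow anisotropies that are not small, and place the asymmetry in the contacts. At maximal driving we find an exact formula for the one-way current, whose limit for infinite length is nonzero precisely in the interacting easy-plane regime. At nonzero bath temperatures we obtain the currents of that regime for weak contacts, again uniformly in the length.
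\end{abstract}

\maketitle

\section{Introduction}

How energy crosses a system held between two reservoirs, and how this flow can be steered, are basic questions of nonequilibrium statistical physics. The simplest steering device is the diode. It was studied at length in classical chains of oscillators \cite{Li}, and later in quantum spin chains \cite{LPS}. A recurring difficulty is that an effect found in a short chain may fade as the chain grows.

A standard quantum model for these questions is the $XXZ$ chain driven at its boundaries by a Lindblad master equation (LME). In the repeated interaction (RI) derivation of this equation, the energy supplied at each end consists of heat and work \cite{Barra,DeChiara}. Pereira \cite{Pereira} obtained both parts for the $XXZ$ chain and showed that they add up to the usual energy current. This explains why the second law permits the \emph{one-way street} of graded chains \cite{SPL,P17}: in zero field, exchanging two baths of opposite polarization leaves the energy current unchanged, direction included.

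The expressions of Ref.~\cite{Pereira} involve correlations of an unknown steady state, so they do not give the size of the currents. Closed formulas exist for three spins \cite{SPL,Reis}, and there are numerical studies of finite chains \cite{SPL,dePaula}. The symmetry arguments \cite{P17,OPL} hold for any length $N$, but they show only that the energy current is even in the driving. They allow it to vanish, or to decay with $N$.

The present work settles this point for three families of interacting chains. The main one is the graded chain, with hopping $\alpha$, anisotropies $\Delta_j$, equal couplings $\Gamma$ and bath polarizations $\pm f$. We prove that its energy current in zero field is
\[
F=\frac{8\alpha^2\Gamma^5f^2}{(16\alpha^2+\Gamma^2)^3}\,(\Delta_1-\Delta_{N-1})
+\mathcal O\Big(\big(\textstyle\sum_j|\Delta_j|\big)^{10/9}\Big),\qquad N\ge4,
\]
with a constant independent of $N$. Expansions based on the spectral gap cannot give such a bound, because the gap of the unperturbed LME closes as $N^{-3}$ \cite{P08}. We use instead an exact sum rule and a stability estimate for the free chain that needs no gap. In the other two families the anisotropy is not small, and the asymmetry comes from unequal couplings to the baths.

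Section II presents the currents and the sum rules. Section III treats the graded chain (Result 1), Section IV the maximally driven chain (Result 2), and Section V weak contacts (Result 3). Section VI compares these results with the literature, and Section VII discusses their consequences and limits.

\section{The Boundary-Driven Chain}

We write $z_j=\sigma_j^z$, take $N\ge3$ and $\alpha>0$, and consider
\begin{equation}
H=\sum_{j=1}^{N-1}h_j+B\sum_{j=1}^N z_j,\qquad
h_j=\alpha(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y)+\Delta_jz_jz_{j+1}.
\end{equation}
Bath $r=L,R$ consists of spins with Hamiltonian $B_r\sigma^z$ and polarization $f_r=-\tanh(\beta_rB_r)$. The RI scheme gives the LME $\dot\rho=-i[H,\rho]+\mathcal L_L(\rho)+\mathcal L_R(\rho)$. Its jump operators are $\sqrt{\Gamma_L(1\pm f_L)/2}\,\sigma_1^\pm$ and $\sqrt{\Gamma_R(1\pm f_R)/2}\,\sigma_N^\pm$, with $\Gamma_r>0$. For an operator $O$ not acting on site 1,
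\begin{equation}\label{diss}
\mathcal L_L^\dagger O=0,\qquad
\mathcal L_L^\dagger(\sigma_1^\pm O)=-\tfrac12\Gamma_L\sigma_1^\pm O,\qquad
\mathcal L_L^\dagger(z_1O)=\Gamma_L(f_L-z_1)O,
\end{equation}
and likewise on the right.

The operators $H$ and $\sigma_1^\pm$ generate the full matrix algebra, since $[H,z_j]$ and the operators on the first $j$ sites yield $\sigma_{j+1}^\pm$. A steady state of full rank is therefore the only steady state \cite{Frigerio,P12}. The support of any steady state is invariant under the jump operators $L_k$ and under $H-\frac i2\sum_kL_k^\dagger L_k$, so it is the whole space when $|f_r|<1$. We assume $|f_r|<1$ except in Section IV, where a state of full rank is exhibited.

By uniqueness, the steady state $\rho$ commutes with $\sum_jz_j$ and does not depend on $B$. We denote its averages by $\av{\cdot}$ and put $m_j=\av{z_j}$.

\subsection{From the RI scheme to the steady currents}

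With the Jordan--Wigner fermions $c_j=\prod_{k<j}(-z_k)\,\sigma_j^-$, define
\[
K_{jk}=c_j^\dagger c_k+c_k^\dagger c_j,\qquad I_{jk}=i(c_j^\dagger c_k-c_k^\dagger c_j),\qquad K_j=K_{j,j+1},\qquad I_j=I_{j,j+1}.
\]
We set $t=2\alpha$, so that $h_j=tK_j+\Delta_jz_jz_{j+1}$. In the steady state, the rates of heat and work of Ref.~\cite{Pereira} read
\begin{equation}\label{QW}
\dot Q_L=B_LJ,\quad \dot Q_R=-B_RJ,\quad
\dot W_L=F+(B-B_L)J,\quad \dot W_R=-F-(B-B_R)J,
\end{equation}
where
\begin{align}
J&=\Gamma_L(f_L-m_1)=\Gamma_R(m_N-f_R),\label{J}\\
F&=\Gamma_L\av{\Delta_1(f_L-z_1)z_2-\tfrac t2K_1}
=-\Gamma_R\av{\Delta_{N-1}(f_R-z_N)z_{N-1}-\tfrac t2K_{N-1}}.\label{F}
\end{align}
Here $J$ is the spin current and $F+BJ$ is the energy current. The continuity equations give $J=2t\av{I_j}$ and, for $1<j<N$, $F=\av{F_j}$, with
\begin{equation}
F_j=i[h_{j-1},h_j]=t^2I_{j-1,j+1}+2t\Delta_jI_{j-1}z_{j+1}+2t\Delta_{j-1}z_{j-1}I_j .
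\end{equation}

All four rates are thus known once $J$ and $F$ are, and we may compute these at $B=0$. For $f_L=-f_R=f$, a global spin flip shows that $J$ is odd in $f$ and $F$ is even \cite{P17}. There is a one-way street exactly when $F\neq0$.

\subsection{From the LME to two sum rules}

For distinct $j,k,l$, the anticommutation relations give
\begin{gather*}
i[K_{jk},I_{jk}]=z_j-z_k,\qquad i[K_{kl},I_{jk}]=K_{jl},\qquad \{I_{jk},I_{kl}\}=z_kK_{jl},\\
i[z_k,I_{jk}]=2K_{jk},\qquad i[K_{jk},z_k]=2I_{jk}.
\end{gather*}
Omitting terms that refer to sites outside the chain, we obtain
\begin{equation}\label{dI}
i[H,I_j]=t(z_j-z_{j+1}+K_{j,j+2}-K_{j-1,j+1})+2K_j(\Delta_{j+1}z_{j+2}-\Delta_{j-1}z_{j-1}).
\end{equation}
The stationarity of $\av{\sum_jI_j}$, together with Eqs.~(\ref{diss}) and (\ref{J}), gives the first sum rule,
\begin{equation}\label{sumJ}
RJ=f_L-f_R+\frac2t\sum_j\av{K_j(\Delta_{j+1}z_{j+2}-\Delta_{j-1}z_{j-1})},\qquad
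R=\frac1{\Gamma_L}+\frac1{\Gamma_R}+\frac{\Gamma_L+\Gamma_R}{4t^2}.
\end{equation}

We next consider $\sum_jF_j$, which is conserved on a homogeneous ring \cite{ZNP}. On three consecutive sites, labeled $1,2,3$,
\begin{align*}
i[h_1+h_2,I_{13}]&=t(K_1-K_2)+2(\Delta_2-\Delta_1)z_2K_{13},\\
i[h_1+h_2,I_1z_3]&=t(z_1-z_2)z_3+tz_2K_{13}+2\Delta_2K_1,\\
i[h_1+h_2,z_1I_2]&=tz_1(z_2-z_3)-tz_2K_{13}-2\Delta_1K_2 .
\end{align*}
Hence $i[h_{j-1}+h_j,F_j]=2t^2\,[X_{j-1}-X_j+(\Delta_j-\Delta_{j-1})Y_j]$, where
\begin{align*}
X_j&=\Big(\frac t2+\frac{2\Delta_j^2}{t}\Big)K_j+\Delta_jz_jz_{j+1},\\
Y_j&=z_{j-1}z_{j+1}+2z_jK_{j-1,j+1}+\frac2t(\Delta_{j-1}+\Delta_j)(K_{j-1}+K_j).
\end{align*}
The other terms of $[H,\sum_jF_j]$ cancel, since $[h_{j+1},F_j]+[h_{j-1},F_{j+1}]=0$ by the Jacobi identity. At the left end, Eqs.~(\ref{F}) and (\ref{diss}) give
\[
\av{X_1}=-\frac F{\Gamma_L}+\Delta_1f_Lm_2+\frac{2\Delta_1^2}t\av{K_1},\qquad
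\mathcal L_L^\dagger F_2=-\frac{\Gamma_L}2F_2+2t\Gamma_L\Delta_1\Big(f_L-\frac{z_1}2\Big)I_2 .
\]
The right end is analogous. Stationarity then yields the second sum rule,
\begin{equation}\label{sumF}
RF=\Delta_1\av{S_L}-\Delta_{N-1}\av{S_R}+\sum_{j=2}^{N-1}(\Delta_j-\Delta_{j-1})\av{Y_j},
\end{equation}
with
\begin{align*}
S_L&=f_Lz_2+\frac{\Gamma_L}t\Big(f_L-\frac{z_1}2\Big)I_2+\frac{2\Delta_1}tK_1,\\
S_R&=f_Rz_{N-1}-\frac{\Gamma_R}t\Big(f_R-\frac{z_N}2\Big)I_{N-2}+\frac{2\Delta_{N-1}}tK_{N-1}.
\end{align*}

Both rules are exact. Each operator averaged in them carries a factor of anisotropy, and is an even polynomial of degree at most four in the fermions of three neighboring sites.

\section{The Graded Chain}

In this section $\delta=\sum_j|\Delta_j|$ satisfies $0<\delta\le1$, and $C$ denotes constants that depend only on $\alpha,\Gamma_L,\Gamma_R$.

Without anisotropy the steady state $\av{\cdot}_0$ is Gaussian, with a tridiagonal correlation matrix \cite{KP,P08}. Put
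\begin{equation}\label{free}
J_0=\frac{f_L-f_R}R,\qquad g=\frac{J_0}{2t},\qquad \mu_r=\frac{\Gamma_rJ_0}{4t^2},\qquad
m=f_L-\frac{J_0}{\Gamma_L}-\mu_L=f_R+\frac{J_0}{\Gamma_R}+\mu_R .
\end{equation}
Then $\av{I_j}_0=g$, $\av{z_1}_0=m+\mu_L$, $\av{z_N}_0=m-\mu_R$, and $\av{z_j}_0=m$ for $1<j<N$. The averages of $K_{jk}$, of $c_jc_k$ and of the remaining $I_{jk}$ vanish. We shall show that this state may be used in the sum rules, however long the chain is.

\subsection{From the free evolution to a size-independent estimate}

\emph{Wick products.} Regard $\mathbb C^N$, with basis $e_j$, as a real Euclidean space with product $(u,v)=\operatorname{Re}\av{u,v}$. The Majorana operators $\phi(u)=\sum_j(u_jc_j^\dagger+\bar u_jc_j)$ satisfy $\{\phi(u),\phi(v)\}=2(u,v)$. For vectors $u_1,\dots,u_p$, let $u_1\wedge\dots\wedge u_p$ denote the antisymmetrized product of the $\phi(u_a)$. Its norm is at most $\prod_a|u_a|$.

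Put $\omega(u,v)=\av{u\wedge v}_0$. The Wick products of the free state are $\wick{u_1u_2}=u_1\wedge u_2-\omega(u_1,u_2)$ and
\begin{equation}\label{wick}
\wick{u_1u_2u_3u_4}=u_1\wedge u_2\wedge u_3\wedge u_4-\sum\pm\,\omega(u_a,u_b)\,u_c\wedge u_d+\text{constant}.
\end{equation}
The sum runs over the six pairs $a<b$, with the sign of the permutation $abcd$, and the constant makes the free average zero.

By Eq.~(\ref{diss}), the free Heisenberg generator acts on even antisymmetrized products as a sum of two terms. The first applies to each factor in turn the matrix
\[
A=it\sum_{j<N}\big(|e_j\rangle\langle e_{j+1}|+|e_{j+1}\rangle\langle e_j|\big)
-\frac{\Gamma_L}2|e_1\rangle\langle e_1|-\frac{\Gamma_R}2|e_N\rangle\langle e_N| .
\]
The second contracts a pair of factors with a fixed antisymmetric form, which by stationarity equals $-\omega(Au,v)-\omega(u,Av)$. Wick ordering cancels this second term. The free evolution of $O=\wick{u_1\cdots u_p}$, for $p=2,4$, is therefore
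\[
O(s)=\wick{u_1(s)\cdots u_p(s)},\qquad u(s)=e^{sA}u .
\]

The matrices $e^{sA}$ are contractions. At fixed $N$ they decay exponentially, because no eigenvector of the hopping matrix vanishes at site 1. Let $V=\sum_j\Delta_jz_jz_{j+1}$. In the \emph{interacting} steady state, $\frac d{ds}\av{O(s)}=-i\av{[V,O(s)]}$, and so
\begin{equation}\label{duhamel}
\av O=i\int_0^\infty\av{[V,O(s)]}\,ds .
\end{equation}

We bound this integral in terms of the norm
\[
\|u\|_*^2=\sup_{0\le\tau\le1}\ \sup_{|\psi|=1}\ \sum_{n\ge0}|\av{\psi,u(n+\tau)}|^2\ \ge\ |u|^2 .
\]
This norm controls only square sums in time. They will suffice because odd fermionic operators built from different modes anticommute.

\emph{A bound for sums of odd products.} We use the following property of fermionic second quantization \cite{CL}. If $T$ is a contraction between real Euclidean spaces, the linear map
\[
u_1\wedge\dots\wedge u_p\mapsto Tu_1\wedge\dots\wedge Tu_p
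\]
does not increase the operator norm. Indeed, $T$ is the isometry $u\mapsto(Tu,\sqrt{1-T^{\mathsf T}T}\,u)$ followed by an orthogonal projection. The isometry induces an embedding of Majorana algebras, and the projection induces the trace-preserving conditional expectation.

Let $b_1,b_2,b_3$ be orthonormal, let $k=1$ or $3$, and suppose $\|u_a\|_*\le M$. We claim that, for $0\le\tau\le1$ and any square-summable $\kappa_n$,
\begin{equation}\label{odd}
\Big\|\sum_n\kappa_n\,b_1\wedge b_2\wedge b_3\wedge u_1(n+\tau)\wedge\dots\wedge u_k(n+\tau)\Big\|
\le2^{k+4}M^k\Big(\sum_n|\kappa_n|^2\Big)^{1/2}.
\end{equation}
It is enough to treat finite sums. Take an auxiliary space with orthonormal basis $\hat b_1,\hat b_2,\hat b_3,\hat u_{n,a}$, and set
\[
T\hat b_a=\frac{b_a}2,\qquad T\hat u_{n,a}=\frac{u_a(n+\tau)}{2M}.
\]
Then $|T^{\mathsf T}\psi|^2\le(1+k)|\psi|^2/4$, so $T$ is a contraction.

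Since $k$ is odd, the operators $E_n=\hat u_{n,1}\wedge\dots\wedge\hat u_{n,k}$ anticommute for different $n$. Up to a common phase they are Hermitian and unitary. Thus $\|\sum_n\kappa_nE_n\|^2=\sum_n\kappa_n^2$ for real $\kappa_n$. Multiply by the unitary $\hat b_1\wedge\hat b_2\wedge\hat b_3$ and apply the second quantization of $T$. This gives Eq.~(\ref{odd}) with the constant $2^{k+3}$. Complex $\kappa_n$ cost at most another factor 2.

\emph{The time integral.} Up to a sign, $z_jz_{j+1}$ is the antisymmetrized product of the four orthonormal vectors $b\in\{e_j,ie_j,e_{j+1},ie_{j+1}\}$. Two even monomials in orthonormal Majorana operators commute unless they share an odd number of factors. By multilinearity and Eq.~(\ref{wick}), $[z_jz_{j+1},O(s)]$ is a sum of a bounded number of terms, each with one or three contractions $(b,u_a(s))$.

Suppose $\|u_a\|_*\le M$, with $M\ge1$, and write $\int_0^\infty ds=\int_0^1d\tau\sum_n$, with $s=n+\tau$. A term with one contraction has the form in Eq.~(\ref{odd}). If $k=3$, its coefficients have $\ell^2$ norm at most $CM$. If $k=1$, they may contain an extra factor $\omega$, bounded by $M^2$. For a term with three contractions, we apply the Cauchy--Schwarz inequality to two of them and bound the remaining factors by $M^2$. In every case the integral has norm at most $CM^4$. Summing over $j$ in Eq.~(\ref{duhamel}), we get
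\begin{equation}\label{M4}
|\av{\wick{u_1\cdots u_p}}|\le CM^4\delta,\qquad p=2,4 .
\end{equation}

\emph{Vectors with bounded norm.} Slow modes at the band edges stay in the chain for a long time. The difference $e_{j+1}-e_{j-1}$ suppresses them. With $e_j=0$ outside the chain, we now prove
\begin{equation}\label{smooth}
\|e_{j+1}-e_{j-1}\|_*\le C\qquad\text{for all }j\in\mathbb Z,
\end{equation}
which is a smoothing estimate in the sense of Kato \cite{Kato}.

Let $\psi(s)=e^{sA^\dagger}\psi$. Since $\frac d{ds}|\psi(s)|^2=-\Gamma_L|\psi_1(s)|^2-\Gamma_R|\psi_N(s)|^2$, the functions $\psi_1$ and $\psi_N$ have $L^2(0,\infty)$ norms at most $C|\psi|$. Extended by zero, $\psi(s)$ solves the hopping equation on $\mathbb Z$,
\[
\dot\psi_j=-it(\psi_{j+1}+\psi_{j-1})+\text{sources}.
\]
The sources are $it\psi_1$, $-\Gamma_L\psi_1/2$, $-\Gamma_R\psi_N/2$ and $it\psi_N$, at the sites $0,1,N,N+1$. We estimate $\psi_{j+1}-\psi_{j-1}$ by Duhamel's formula.

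The initial condition contributes
\[
\frac1{2\pi}\int_{-\pi}^\pi2i\sin q\;e^{iqj-2its\cos q}\,\hat\psi(q)\,dq .
\]
On each half of the interval, take $2t\cos q$ as the variable and apply Plancherel's theorem in $s$. The squared $L^2$ norm is at most $4|\psi|^2/t$.

Each source contributes a convolution in time. At frequency $t(\zeta+\zeta^{-1})$, with $|\zeta|<1$, the Green function on $\mathbb Z$ is $G_l=\zeta^{|l|}/[t(\zeta^{-1}-\zeta)]$. It satisfies $|G_{l+1}-G_{l-1}|\le1/t$, so each convolution has norm at most $1/t$ on $L^2(0,\infty)$.

Thus $\varphi(s)=\psi_{j+1}(s)-\psi_{j-1}(s)$ has $L^2$ norm at most $C|\psi|$. So does $\dot\varphi$, as we see by replacing $\psi$ with $A^\dagger\psi$. Summing the inequality $\sup_{[n,n+1]}|\varphi|^2\le\int_n^{n+1}(2|\varphi|^2+|\dot\varphi|^2)\,ds$ over $n$ proves Eq.~(\ref{smooth}).

\emph{Local observables.} For an integer $\ell\ge1$, put $\tilde e_j=e_j-\ell^{-1}\sum_{l=1}^{\ell}e_{j+2l}$. Then $|\tilde e_j-e_j|\le\ell^{-1/2}$. Writing $e_j-e_{j+2l}$ as a telescopic sum, Eq.~(\ref{smooth}) gives $\|\tilde e_j\|_*\le C\ell$.

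Consider a Wick product of two or four vectors of the form $e_j$ or $ie_j$. Replacing each $e_j$ by $\tilde e_j$ changes it by at most $C\ell^{-1/2}$ in norm. By Eq.~(\ref{M4}), its average is then at most $C(\ell^{-1/2}+\ell^4\delta)$ in modulus, and we choose $\ell=\lceil\delta^{-2/9}\rceil$. Alternatively, telescoping to the left end gives $\|e_j\|_*\le Cj$, and Eq.~(\ref{M4}) applies directly.

Finally, let $O$ be an even polynomial of degree at most four in the fermions of the sites $j-1,j,j+1$. Then $O-\av O_0$ is a combination of such Wick products, with coefficients bounded by $C\|O\|$. We have proved the stability estimate
\begin{equation}\label{stab}
|\av O-\av O_0|\le C\|O\|\min\{\delta^{1/9},\,j^4\delta\}.
\end{equation}

\subsection{From the estimate to the one-way street}

It remains to evaluate the sum rules in the free state. Wick's theorem gives
\begin{gather*}
\av{K_jz_{j+2}}_0=\av{K_jz_{j-1}}_0=0,\qquad \av{z_1I_2}_0=g\av{z_1}_0,\qquad \av{z_NI_{N-2}}_0=g\av{z_N}_0,\\
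\av{z_jK_{j-1,j+1}}_0=g^2,\qquad \av{Y_j}_0=\av{z_{j-1}}_0\av{z_{j+1}}_0+2g^2 .
\end{gather*}
The sum in Eq.~(\ref{sumJ}) therefore vanishes in this state. Using $\Gamma_rg/t=2\mu_r$ and $g^2=\mu_rJ_0/\Gamma_r$, we also find
\[
\av{S_L}_0=f_Lm+\mu_L(m+\mu_L)+2g^2,\qquad
\av{S_R}_0=f_Rm-\mu_R(m-\mu_R)+2g^2 .
\]
For $N\ge4$, the sum in Eq.~(\ref{sumF}) telescopes to
\[
(\Delta_{N-1}-\Delta_1)(m^2+2g^2)+(\Delta_2-\Delta_1)m\mu_L-(\Delta_{N-1}-\Delta_{N-2})m\mu_R .
\]
We add these terms and bound the errors by Eq.~(\ref{stab}).

\medskip\noindent\textbf{Result 1.} \emph{Let $N\ge4$, $\delta=\sum_j|\Delta_j|\le1$ and $v=|\Delta_1|+\sum_{j=2}^{N-1}|\Delta_j-\Delta_{j-1}|\le2\delta$. In the notation of Eq.~(\ref{free}), define}
\begin{equation}\label{F0}
F_0=\frac1R\Big\{\Delta_1\mu_L^2-\Delta_{N-1}\mu_R^2
+m\big[\Delta_1(f_L-m)+\Delta_2\mu_L+\Delta_{N-2}\mu_R+\Delta_{N-1}(m-f_R)\big]\Big\}.
\end{equation}
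\emph{Then, with $C$ depending only on $\alpha,\Gamma_L,\Gamma_R$,}
\begin{equation}\label{res1}
|J-J_0|\le C\delta^{10/9},\qquad |F-F_0|\le Cv\,\delta^{1/9}.
\end{equation}
\emph{For $\Gamma_L=\Gamma_R=\Gamma$ and $f_L=-f_R=f$, one has $m=0$ and}
\begin{equation}\label{oneway}
F_0=\frac{8\alpha^2\Gamma^5f^2}{(16\alpha^2+\Gamma^2)^3}\,(\Delta_1-\Delta_{N-1}).
\end{equation}

In the rest of this section we stay in this last case, with $f\ne0$. For $N=3$, the term $\av{z_1}_0\av{z_3}_0=-\mu_L^2$ in $\av{Y_2}_0$ doubles Eq.~(\ref{oneway}), and the error bounds are unchanged.

Take a graded profile $\Delta_j=\lambda p_j$, with $p_1>p_2>\dots>0$ and $\sum_jp_j<\infty$. The leading term is at least a constant times $\lambda(p_1-p_2)$, while the error is $\mathcal O(\lambda^{10/9})$. Hence there is $\lambda_0>0$ such that
\begin{equation}\label{inf}
\inf_{N\ge3}F>0\qquad\text{for }0<\lambda\le\lambda_0\text{ and both signs of }f .
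\end{equation}
Energy flows from the more anisotropic end to the less anisotropic one, at a rate that stays bounded away from zero as the chain grows. If $\sum_jj^4p_j<\infty$, the second bound in Eq.~(\ref{stab}) improves the error to $\mathcal O(\lambda^2)$.

There is also a consequence for anisotropies of any size. Fix $N$ and any profile with $p_1\ne p_{N-1}$, for instance a linear one. The steady state is the unique solution of a linear system, so $F$ is a rational function of $\lambda$. By Eq.~(\ref{oneway}) it is not identically zero. The one-way street therefore occurs for all but finitely many $\lambda$.

\section{The Maximally Driven Chain}

We now take $\Delta_j=\Delta$ arbitrary, $f_L=-f_R=1$, and any $\Gamma_L,\Gamma_R$. When the baths are exchanged, each coupling stays at its own end. The steady state is Prosen's matrix product state \cite{P11b,P15}. We verify it in a convenient normalization and then compute its energy current.

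\subsection{From the LME to the matrix product state}

Put $x=\Delta/\alpha$ and $\epsilon_r=\Gamma_r/2t$. In terms of the Chebyshev polynomials $T_k(x)$ and $U_k(x)$, let
\[
a_k=T_k+i\epsilon_RU_{k-1},\qquad d_k=T_k+i\epsilon_LU_{k-1},\qquad b_k=a_{k+1}d_k-d_{-1},
\]
where $d_{-1}=x-i\epsilon_L$. Then $a_0=d_0=1$, $b_{-1}=0$, $b_0=i(\epsilon_L+\epsilon_R)$ and $\operatorname{Im}b_k=(\epsilon_L+\epsilon_R)T_kU_k$. In the spin basis $(\uparrow,\downarrow)$, with auxiliary levels $k\ge0$, define
\[
\mathsf L=\sum_k\begin{pmatrix}a_k|k\rangle\langle k|&|k\rangle\langle k+1|\\ b_k|k+1\rangle\langle k|&d_k|k\rangle\langle k|\end{pmatrix},\qquad
\tilde{\mathsf L}=t\sum_k\begin{pmatrix}xa_k-a_{k+1}&0\\0&d_{k+1}-xd_k\end{pmatrix}|k\rangle\langle k| .
\]
These satisfy $[h_j,\mathsf L_j\mathsf L_{j+1}]=\tilde{\mathsf L}_j\mathsf L_{j+1}-\mathsf L_j\tilde{\mathsf L}_{j+1}$. Indeed, the nontrivial entries of this relation are
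\[
a_{k+1}+a_{k-1}=2xa_k,\qquad d_{k+1}+d_{k-1}=2xd_k,\qquad b_k-b_{k-1}=a_{k+1}d_k-a_kd_{k-1}.
\]
Consequently $\Omega_N=\langle0|\mathsf L_1\cdots\mathsf L_N|0\rangle$ obeys
\begin{equation}\label{omega}
[H,\Omega_N]=w\otimes\Omega_{N-1}-\Omega_{N-1}\otimes w,\qquad w=\tfrac i2\operatorname{diag}(-\Gamma_R,\Gamma_L).
\end{equation}

Let $\Xi_N=\operatorname{diag}(1/\Gamma_R,1/\Gamma_L)^{\otimes N}$, which commutes with $H$, and let $\varrho_N=\Omega_N\Xi_N\Omega_N^\dagger$. In blocks with respect to the first spin,
\begin{equation}\label{blocks}
\Omega_N=\begin{pmatrix}\Omega_{N-1}&P_{N-1}\\0&\Omega_{N-1}\end{pmatrix},\qquad
\varrho_N=\begin{pmatrix}\varrho_{N-1}/\Gamma_R+P_{N-1}\Xi_{N-1}P_{N-1}^\dagger/\Gamma_L&\ D/\Gamma_L\\ D^\dagger/\Gamma_L&\ \varrho_{N-1}/\Gamma_L\end{pmatrix},
\end{equation}
where $P_{N-1}=\langle1|\mathsf L_2\cdots\mathsf L_N|0\rangle$ and $D=P_{N-1}\Xi_{N-1}\Omega_{N-1}^\dagger$. The first term of Eq.~(\ref{omega}) contributes to $-i[H,\varrho_N]$ the matrix
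\[
\begin{pmatrix}-\varrho_{N-1}&D/2\\D^\dagger/2&\varrho_{N-1}\end{pmatrix}=-\mathcal L_L(\varrho_N).
\]
The same computation, with $\uparrow\leftrightarrow\downarrow$ and $L\leftrightarrow R$, applies at the right end. So $\varrho_N$ is stationary. It has full rank because $\Omega_N$ is triangular with unit diagonal.

\subsection{From the matrix product state to the energy current}

Let $Z_N=\Tr\varrho_N$, and denote the currents of the chain of length $N$ by $J(N)$ and $F(N)$. The lower right block in Eq.~(\ref{blocks}), used once and then twice, gives
\begin{equation}\label{JZ}
J(N)=\frac{2Z_{N-1}}{Z_N},\qquad
\Gamma_L\av{(1-z_1)z_2}=\frac{2}{Z_N}\Big(Z_{N-1}-\frac{2Z_{N-2}}{\Gamma_L}\Big).
\end{equation}

We also need $\av{K_1}$. With respect to the second spin, the $\downarrow$ row of $P_{N-1}$ is $(b_0\Omega_{N-2},\,d_1P_{N-2})$, and the $\uparrow$ row of $\Omega_{N-1}$ is $(\Omega_{N-2},\,P_{N-2})$. Therefore
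\[
\Gamma_LZ_N\av{K_1}=2\operatorname{Re}\Tr D_{\downarrow\uparrow}
=2\operatorname{Re}\Big[\frac{b_0Z_{N-2}}{\Gamma_R}+\frac{d_1}{\Gamma_L}\Tr\big(P_{N-2}\Xi_{N-2}P_{N-2}^\dagger\big)\Big].
\]
The last trace follows from the trace of Eq.~(\ref{blocks}) for $N-1$ sites. As $\operatorname{Re}b_0=0$ and $t\operatorname{Re}d_1=2\Delta$, we get
\[
\frac{t\Gamma_L}2\av{K_1}=\frac{2\Delta}{Z_N}\Big[Z_{N-1}-\Big(\frac1{\Gamma_L}+\frac1{\Gamma_R}\Big)Z_{N-2}\Big].
\]
In Eq.~(\ref{F}) the terms with $Z_{N-1}$ cancel, leaving $F(N)=2\Delta(\Gamma_R^{-1}-\Gamma_L^{-1})Z_{N-2}/Z_N$.

We turn to large $N$. Each matrix element of $\Omega_N$ comes from a single path of auxiliary levels. Hence $Z_N=\langle0|\mathcal T^N|0\rangle$, where $\mathcal T$ is the symmetric tridiagonal matrix with
\[
\mathcal T_{kk}=\frac{|a_k|^2}{\Gamma_R}+\frac{|d_k|^2}{\Gamma_L},\qquad
\mathcal T_{k,k+1}=\frac{|b_k|}{\sqrt{\Gamma_L\Gamma_R}},
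\]
restricted to the levels connected with $0$.

For $|x|<1$ the entries are bounded, and $\mathcal T_{kk}\ge c$ for some $c>0$. Put $\Lambda=\|\mathcal T\|$. Since $\mathcal T-c$ has nonnegative entries, the spectrum of $\mathcal T$ contains $\Lambda$ and lies in $[2c-\Lambda,\Lambda]$. The vector $|0\rangle$ is cyclic, so $\Lambda$ belongs to the support of its spectral measure. It follows that $Z_{N-1}/Z_N\to1/\Lambda$.

For $|x|\ge1$, no $b_k$ with $k\ge0$ vanishes, and $\mathcal T_{kk}\to\infty$. Let $\xi_n=\mathcal T^n|0\rangle$. The ratios $|\xi_n|/|\xi_{n-1}|$ are nondecreasing, because $|\xi_n|^2=\av{\xi_{n-1},\xi_{n+1}}$. They diverge, because paths resting at level $k$ give $\liminf Z_N^{1/N}\ge\mathcal T_{kk}$ for every $k$.

Each fixed component $\xi_n(k)$ is at most a constant times $|\xi_{n-1}|$, so $\xi_n(k)/|\xi_n|\to0$. All entries being nonnegative,
\[
\frac{Z_{2n+1}}{Z_{2n}}\ge\sum_k\mathcal T_{kk}\frac{\xi_n(k)^2}{|\xi_n|^2}\longrightarrow\infty .
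\]
So $J(2n+1)\to0$. Since $0<J(N)\le2\Gamma_L$, also $J(N)J(N-1)\to0$.

\medskip\noindent\textbf{Result 2.} \emph{For the homogeneous chain with $f_L=-f_R=\pm1$, and for all $N\ge3$, $\Delta$, $\Gamma_L$ and $\Gamma_R$,}
\begin{equation}\label{res2}
F(N)=\frac\Delta2\Big(\frac1{\Gamma_R}-\frac1{\Gamma_L}\Big)J(N)\,J(N-1).
\end{equation}
\emph{This current has the sign of $\Delta(\Gamma_L-\Gamma_R)$. As $N\to\infty$, it tends to $2\Delta(\Gamma_R^{-1}-\Gamma_L^{-1})/\Lambda^2$ if $|\Delta|<\alpha$, and to zero otherwise. For unequal contacts the limit is thus nonzero if and only if $0<|\Delta|<\alpha$.}

\section{The Chain with Weak Contacts}

Maximal driving corresponds to baths at zero temperature. We now take $|f_L|,|f_R|\le f_*<1$.

\subsection{From the entropy balance to the boundary correlations}

This subsection holds for any anisotropies and couplings. Let $r_a>0$ be the eigenvalues of $\rho$, and let $\sigma^+_{ab}$ be the matrix of $\sigma_1^+$ in its eigenbasis. Put $n=(1+m_1)/2$ and $p=(1+f_L)/2$. Then
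\[
\pi_{ab}=\frac{|\sigma_{ab}^+|^2r_b}{1-n},\qquad \pi'_{ab}=\frac{|\sigma_{ab}^+|^2r_a}{n}
\]
are probability distributions. With $\mathcal D$ their relative entropy, the left bath changes the entropy of the chain at the rate
\begin{align*}
-\Tr[\mathcal L_L(\rho)\ln\rho]&=\Gamma_L\sum_{a,b}|\sigma_{ab}^+|^2\,[pr_b-(1-p)r_a]\ln\frac{r_b}{r_a}\\
&=-J\artanh m_1+\Gamma_L\big[p(1-n)\mathcal D(\pi\|\pi')+(1-p)n\,\mathcal D(\pi'\|\pi)\big].
\end{align*}
Both relative entropies are at least $\eta_L^2\equiv\sum_{a,b}(\sqrt{\pi_{ab}}-\sqrt{\pi'_{ab}})^2$. Define $\eta_R$ in the same way at site $N$. The two entropy rates add up to zero, so
\begin{equation}\label{second}
J(\artanh m_1-\artanh m_N)\ge\tfrac12\Gamma_L(1-f_Lm_1)\eta_L^2+\tfrac12\Gamma_R(1-f_Rm_N)\eta_R^2 .
\end{equation}
Together with Eq.~(\ref{J}), this gives $f_L>m_1\ge m_N>f_R$ if $J>0$, and the reverse order if $J<0$. In all cases $|m_1|,|m_N|\le f_*$, and hence
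\begin{equation}\label{eta}
\Gamma_L\eta_L^2+\Gamma_R\eta_R^2\le\frac{2|J|\,|m_1-m_N|}{(1-f_*^2)^2}.
\end{equation}

The number $\eta_L$ controls all correlations between the first spin and the rest. It is the Hilbert--Schmidt norm of $E=\sigma_1^+\rho^{1/2}/\sqrt{1-n}-\rho^{1/2}\sigma_1^+/\sqrt n$. Therefore
\[
n\,\sigma_1^+\rho-(1-n)\rho\,\sigma_1^+=n\sqrt{1-n}\,E\rho^{1/2}+(1-n)\sqrt n\,\rho^{1/2}E
\]
has trace norm at most $\eta_L$. For $O$ not acting on site 1, we take its trace against $z_1O$ and against $\sigma_1^-O$, and obtain
\begin{equation}\label{corr}
|\av{\sigma_1^\pm O}|\le\eta_L\|O\|,\qquad|\av{(z_1-m_1)O}|\le2\eta_L\|O\| .
\end{equation}
We use these bounds in Eq.~(\ref{F}), and in the stationarity condition for $I_1$ given by Eqs.~(\ref{diss}) and (\ref{dI}):
\begin{equation}\label{local}
|F-\Delta_1m_2J|\le(t+2|\Delta_1|)\,\Gamma_L\eta_L,\qquad
t\,|m_1-m_2|\le(2t+4|\Delta_2|+\Gamma_L)\,\eta_L .
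\end{equation}

\subsection{From an almost conserved operator to the currents}

Let $\Delta=\alpha\cos\theta$, with $0<\theta<\pi$. We allow the chain to be graded near its ends, and measure this by
\[
\chi=\sum_j\min(j,N-j)\,|\Delta_j-\Delta| .
\]
We assume $\chi\le1$ and $\bar\Gamma\equiv\Gamma_L+\Gamma_R\le1$. Constants $C$ now depend only on $\alpha,\Delta,f_*$.

To bound $m_1-m_N$ we use Prosen's almost conserved operator \cite{P11a}. In Section IV, regard $\epsilon_L=\epsilon_R$ as a free parameter and expand $\Omega_N=1+b_0\Theta+\mathcal O(b_0^2)$. For the homogeneous Hamiltonian $H_\Delta$, Eq.~(\ref{omega}) gives
\[
[H_\Delta,\Theta]=-\tfrac t2(z_1-z_N).
\]

The operator $\Theta$ is the sum over paths that make one excursion from level $0$. The weights are $a_k=d_k=\cos k\theta$ and $b_k=-\sin k\theta\,\sin(k+1)\theta$ for $k\ge1$, and the step back to $0$ has weight 1. Thus $\Theta=\sum_{j<N}\sigma_j^+P^{(1)}_{j+1}$, where
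\[
P_j^{(k)}=\cos k\theta\,P_{j+1}^{(k)}+\sigma_j^+P_{j+1}^{(k+1)}+\sigma_j^-\,b_{k-1}P_{j+1}^{(k-1)},\qquad P_{N+1}^{(k)}=0\quad(k\ge1),
\]
and $b_0P^{(0)}$ stands for 1.

We need the operator norm of $P_j^{(1)}$. Define $y_{N+1}=0$ and, in blocks with respect to spin $j$,
\[
y_j=\begin{pmatrix}y_{j+1}&0\\0&1\end{pmatrix}
\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
\begin{pmatrix}1&0\\0&y_{j+1}\end{pmatrix}.
\]
By induction on $j$, $\|y_j\|\le1$. By induction on $k$,
\[
y_j^k=\cos k\theta\;y_{j+1}^k-\sin k\theta\;\sigma_j^+y_{j+1}^{k+1}+\sin k\theta\;\sigma_j^-y_{j+1}^{k-1}.
\]
The recursion is therefore solved by $P_j^{(k)}=\nu_ky_j^k$, with $\nu_1=1/\sin\theta$ and $\nu_{k+1}=-\nu_k\sin k\theta$. In particular $\|P_j^{(1)}\|\le1/\sin\theta$.

Reversing the paths shows that $\Theta$ is invariant under reflection combined with spin flip, so the same decomposition holds from the right end. At most $j+1$ terms of the left decomposition act on bond $j$. Hence
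\[
\|[z_jz_{j+1},\Theta]\|\le\frac{4\min(j,N-j)}{\sin\theta}.
\]
Also $\mathcal L_L^\dagger\Theta=-\frac12\Gamma_L\sigma_1^+P_2^{(1)}$, and similarly on the right. Put $\mathcal S=\Gamma_L\eta_L+\Gamma_R\eta_R$. The stationarity of $\av\Theta$ and Eq.~(\ref{corr}) give
\[
t\sin\theta\,|m_1-m_N|\le\mathcal S+8\chi .
\]
Combining this with Eq.~(\ref{eta}), the Cauchy--Schwarz inequality and $|J|\le2\Gamma_L$, we get $\mathcal S^2\le C\bar\Gamma^2(\mathcal S+\chi)$. Therefore
\[
\mathcal S\le C\bar\Gamma(\bar\Gamma+\sqrt\chi),\qquad|m_1-m_N|\le C(\bar\Gamma^2+\chi).
\]

Finally, define
\[
\bar m=\frac{\Gamma_Lf_L+\Gamma_Rf_R}{\bar\Gamma},\qquad \bar J=\frac{\Gamma_L\Gamma_R}{\bar\Gamma}(f_L-f_R).
\]
Equation~(\ref{J}) implies $\bar m=(\Gamma_Lm_1+\Gamma_Rm_N)/\bar\Gamma$ and $\bar J-J=\Gamma_L\Gamma_R(m_1-m_N)/\bar\Gamma$. Equation~(\ref{local}) implies $|F-\Delta_1m_1J|\le C\mathcal S$. Since $|\Delta_1-\Delta|\le\chi$, we arrive at the following statement.

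\medskip\noindent\textbf{Result 3.} \emph{Let $|\Delta|<\alpha$, $|f_r|\le f_*<1$, $\bar\Gamma\le1$ and $\chi\le1$. For every $N\ge3$, with $C$ depending only on $\alpha,\Delta,f_*$,}
\begin{equation}\label{res3}
|F-\Delta\bar m\bar J|\le C\bar\Gamma(\bar\Gamma+\sqrt\chi),\qquad|J-\bar J|\le C\bar\Gamma(\bar\Gamma^2+\chi).
\end{equation}

For $f_L=-f_R=f$, the leading term is
\[
\Delta\bar m\bar J=2\Delta f^2\,\frac{\Gamma_L\Gamma_R(\Gamma_L-\Gamma_R)}{(\Gamma_L+\Gamma_R)^2}.
\]
Fix $\Delta f\neq0$ and a ratio $\Gamma_L/\Gamma_R\ne1$. If $\bar\Gamma$ and $\chi$ are below a threshold independent of $N$, the one-way current is bounded away from zero for all lengths.

\section{Comparison with the currents in the literature}

Results 1--3, inserted in Eq.~(\ref{QW}), remove the unknown correlations from the heat and work of Ref.~\cite{Pereira}. As a check, take $N=3$, $\alpha=\Gamma=1$ and $\Delta_2=-\Delta_1=\lambda$. Twice Eq.~(\ref{oneway}) is $-32f^2\lambda/17^3$, which agrees with the three-spin expansion of Ref.~\cite{SPL} at zero mean anisotropy. For opposite polarizations, all our formulas for $F$ vanish when chain and contacts are mirror symmetric, as symmetry requires \cite{PL}.

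Rectification that does not decay with the length is known for the free $XX$ chain with global dissipators \cite{Silva}. For the spin current of segmented $XXZ$ chains it is supported by numerical evidence \cite{Bal}. To our knowledge, the persistence of the one-way street in long chains had not been proved. Weakly interacting fermions with infinite Hamiltonian reservoirs have been treated rigorously by using integrable decay in time \cite{FMU}. Our estimate (\ref{stab}) uses only square-integrable decay.

The state of Section IV and the expression of $J$ as a ratio of normalizations are due to Prosen \cite{P11b,P15}. The long-chain spin current, for equal contacts, is studied through the same kind of tridiagonal matrix in Refs.~\cite{P11b,Narula}. What we add is the identity (\ref{res2}) for the energy current and its consequences.

At fixed $N$, the leading terms in Result 3 follow from the product state that starts the weak-coupling expansion \cite{P12}. The radius of convergence of that expansion was found to shrink quickly with $N$ \cite{LP}, so the content of Result 3 is its uniformity in $N$. The positivity of the entropy production is known in general \cite{Barra,DeChiara}, and the separate balance for each contact behind Eq.~(\ref{second}) follows the idea of the local second laws of Ref.~\cite{PE}.

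\section{Final Remarks}

We can now say which source sustains the one-way current. Take $B=0$, positive temperatures and $f_L=-f_R=f\ne0$. Section V gives $fJ\ge0$, while $fB_L<0<fB_R$. By Eq.~(\ref{QW}), neither bath supplies heat. If $F>0$, then $\dot W_L=F+|\dot Q_L|$, so all the energy crossing the chain enters as work at the left contact. Results 1--3 give this amount, and identify chains in which it does not fade with the length.

A homogeneous field turns the one-way street into ordinary rectification \cite{SPL}. With the choice $B=F/J$, the energy current is $2F$ for one arrangement of the baths and exactly zero for the other. By Eq.~(\ref{inf}), weakly graded chains are then perfect energy diodes whose forward current is bounded below uniformly in $N$.

Some questions remain open. Results 1 and 3 bound the currents for all lengths, but do not show that they converge as $N\to\infty$. We have not optimized the exponent $1/9$. We also do not control the large-$N$ behavior of linear profiles with anisotropy of order one along the whole chain. That case probably requires a different method, since at maximal driving the long-chain spin current is already discontinuous at $\Delta=0$ \cite{Narula}.

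\begin{thebibliography}{99}
\bibitem{Li} N. Li, J. Ren, L. Wang, G. Zhang, P. H\"anggi, and B. Li, Rev. Mod. Phys. \textbf{84}, 1045 (2012).
\bibitem{LPS} G. T. Landi, D. Poletti, and G. Schaller, Rev. Mod. Phys. \textbf{94}, 045006 (2022).
\bibitem{Barra} F. Barra, Sci. Rep. \textbf{5}, 14873 (2015).
\bibitem{DeChiara} G. De Chiara \emph{et al.}, New J. Phys. \textbf{20}, 113024 (2018).
\bibitem{Pereira} E. Pereira, \emph{Heat, Work and Energy Currents in the Boundary-Driven XXZ Spin Chain}, arXiv:1811.04051.
\bibitem{SPL} L. Schuab, E. Pereira, and G. T. Landi, Phys. Rev. E \textbf{94}, 042122 (2016).
\bibitem{P17} E. Pereira, Phys. Rev. E \textbf{95}, 030104(R) (2017).
\bibitem{Reis} L. H. Reis, S. H. S. Silva, and E. Pereira, arXiv:2005.11755.
\bibitem{dePaula} A. L. de Paula Jr., E. Pereira, R. C. Drumond, and M. C. O. Aguiar, arXiv:1808.07362.
\bibitem{OPL} D. Oliveira, E. Pereira, and H. C. F. Lemos, arXiv:2002.01463 and arXiv:2008.09447.
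\bibitem{P08} T. Prosen, New J. Phys. \textbf{10}, 043026 (2008).
\bibitem{Frigerio} A. Frigerio, Commun. Math. Phys. \textbf{63}, 269 (1978).
\bibitem{P12} T. Prosen, Phys. Scr. \textbf{86}, 058511 (2012).
\bibitem{ZNP} X. Zotos, F. Naef, and P. Prelov\v sek, Phys. Rev. B \textbf{55}, 11029 (1997).
\bibitem{KP} D. Karevski and T. Platini, Phys. Rev. Lett. \textbf{102}, 207207 (2009).
\bibitem{CL} E. A. Carlen and E. H. Lieb, Commun. Math. Phys. \textbf{155}, 27 (1993).
\bibitem{Kato} T. Kato, Math. Ann. \textbf{162}, 258 (1966).
\bibitem{P11b} T. Prosen, Phys. Rev. Lett. \textbf{107}, 137201 (2011).
\bibitem{P15} T. Prosen, J. Phys. A \textbf{48}, 373001 (2015).
\bibitem{P11a} T. Prosen, Phys. Rev. Lett. \textbf{106}, 217206 (2011).
\bibitem{PL} V. Popkov and R. Livi, New J. Phys. \textbf{15}, 023030 (2013).
\bibitem{Silva} S. H. S. Silva, G. T. Landi, R. C. Drumond, and E. Pereira, Phys. Rev. E \textbf{102}, 062146 (2020).
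\bibitem{Bal} V. Balachandran, G. Benenti, E. Pereira, G. Casati, and D. Poletti, Phys. Rev. Lett. \textbf{120}, 200603 (2018).
\bibitem{FMU} J. Fr\"ohlich, M. Merkli, and D. Ueltschi, Ann. Henri Poincar\'e \textbf{4}, 897 (2003).
\bibitem{Narula} R. Narula, arXiv:2611.35513.
\bibitem{LP} H. C. F. Lemos and T. Prosen, arXiv:1702.02913.
\bibitem{PE} K. Ptaszy\'nski and M. Esposito, Phys. Rev. Lett. \textbf{122}, 150603 (2019).
\end{thebibliography}

\end{document}
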